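\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\LP}{\mathrm{LP}}
\renewcommand{\vec}{\mathbf}

\title{Combinatorial Stationary Prophet Inequalities:\\ A Short Proof via Static Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the stationary prophet inequality problem, perishable items and impatient buyers arrive over an infinite time horizon. Patel and Wajc (SODA'24) studied buyers whose bundles must lie in a downward-closed family. They showed that if the best offline contention resolution scheme (CRS) for the family is $c$-balanced, then the best ex-ante competitive ratio lies between $c/2$ and $c$.

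We give a short, self-contained proof of both bounds. Our algorithm posts one fixed price per good and lets buyers choose, so the CRS appears only in the analysis. We never compute the distribution of the inventory or control its correlations. Instead, we use a union bound, and charge the time during which a good is sold out to the sale of its youngest item.
\end{abstract}

\section{Introduction}

A seller with limited stock must keep weighing a sure sale now against a better sale that may never come. The prophet inequality of Krengel and Sucheston \cite{KS77} measures the cost of this uncertainty for one item: an online seller can secure half the expected reward of a prophet who sees all bids in advance. A fixed price suffices for this \cite{SC84}, and pricing arguments have since been extended to matroids \cite{KW12} and to combinatorial auctions \cite{FGL15}.

In long-running markets, stock is also replenished, and it spoils. Following work on dynamic matching \cite{AS20,CILLN20}, Kessel et al.~\cite{KSSW22} modeled this by the \emph{stationary prophet inequality} (SPI) problem, and found its optimal competitive ratio of $1/2$ for a single good. For many goods and unit-demand buyers, a sequence of improvements \cite{KSSW22,PW24,AAPS24} recently ended with the optimal ratio of $1/2$, due to Arnosti et al.~\cite{ANNS26}. Cohen \cite{Coh26} obtained the same ratio by posted prices for XOS buyers, in a two-sided model where items do not perish.

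For perishable items and buyers who want bundles, the general result is due to Patel and Wajc \cite{PW24}. It determines the best ex-ante competitive ratio up to a factor of two, for every downward-closed constraint. In this note we give a simpler proof of their theorem.

\subsection{Results}

Let $\calG$ be a finite set of goods, let $\calF\subseteq 2^\calG$ be nonempty and downward-closed, and fix a polytope $\calP_\calF\subseteq[0,1]^\calG$ containing the indicator vectors of all sets in $\calF$. For $\vec z\in[0,1]^\calG$, the random set $\calG(\vec z)$ contains each good $i$ independently with probability $z_i$.

\begin{Def}[\cite{CVZ14}]
A \emph{contention resolution scheme (CRS)} gives, for each $\vec z\in\calP_\calF$, a randomized map $\pi_{\vec z}:2^\calG\to\calF$ with $\pi_{\vec z}(R)\subseteq R$ for all $R$. It is \emph{$c$-balanced} if $\Pr[i\in\pi_{\vec z}(\calG(\vec z))]\ge c\cdot z_i$ for all $\vec z\in\calP_\calF$ and $i\in\calG$.
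\end{Def}

Classic ex-ante prophet inequalities correspond to \emph{online} CRSes \cite{FSZ16,LS18}. The main theorem of \cite{PW24} says that stationary ones are governed by the offline notion above. Here ``ex-ante'' means that the benchmark is the linear program of Section~\ref{sec:lp}, which upper bounds the prophet's reward.

\begin{thm}[\cite{PW24}]\label{thm:main}
Let $c$ be the largest value for which $\calF$ and $\calP_\calF$ have a $c$-balanced CRS. Then the SPI problem with buyers constrained by $\calF$ has an ex-ante $(c/2)$-competitive algorithm, and for every $\eps>0$ it has no ex-ante $(c+\eps)$-competitive algorithm.
\end{thm}

Our proof also shows that the ratio $c/2$ is attained by \emph{static, anonymous item prices}, with arbitrary tie-breaking. For additive values, this answers the question in \cite{PW24} of whether posted prices can serve combinatorially-constrained buyers.

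\subsection{Technical Overview}

Call a good \emph{present} if one of its items, sold or not, has yet to perish. Goods are present independently of each other, so a CRS can be applied to a random subset of the present goods. This idea is from \cite{PW24}, and we keep it. The difficulty is that a good selected by the CRS may be \emph{sold out}, and that being sold out is correlated with being selected.

The proof in \cite{PW24} overcomes this in three steps. It introduces an auxiliary inventory of ``saved'' items, shows that this inventory is independent of the other goods' proposals, and solves for its stationary distribution as a birth-death chain. The resulting expression is then bounded using an analytic inequality from \cite{KSSW22}, which needs its own calculus argument.

We need none of these steps. We post prices and split the reward into revenue and buyers' utility. If goods never sold out, the CRS would certify a utility of $c/2$ times the benchmark. Whatever the correlations, a union bound shows that the utility lost to a good is at most proportional to the time it spends sold out. In turn, each sale causes a bounded amount of sold-out time in expectation. Our price is exactly the resulting bound on the utility lost per sale, so \emph{the revenue pays for the loss}.

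\paragraph{Origins of the ideas.}
The split into revenue and utility is standard \cite{KW12,FGL15}, and our price equation is the analogue of the classic threshold $\tau=\sum_k\E[(X_k-\tau)^+]$ \cite{SC84}. The closest work in technique is \cite{ANNS26}, which treats pairwise matches. It uses per-type values that solve a fixed-point equation, and a lower bound on the probability that some type in a given set is available. Our Lemma~\ref{lem:soldout} is an availability bound of this kind for one good. We prove it from scratch, but claim no priority for the inequality. Our point is that this one-good bound, with no information on correlations, suffices for every downward-closed constraint. The impossibility proof follows the plan of \cite{PW24}, with a different choice of rates, and uses the duality argument of \cite{CVZ14}.

\section{Preliminaries}

\subsection{Problem statement}

The market is empty at time $0$. All arrival processes and lifetimes below are mutually independent.

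\underline{\textbf{Items}} of good $i\in\calG$ are supplied by a Poisson process of rate $\lambda_i>0$, and each has an exponential lifetime of rate $\mu_i>0$. An item is \emph{present} during its lifetime, even if sold, and is \emph{available} while it is present and unsold. We write $P^t$ and $A^t\subseteq P^t$ for the sets of goods with a present item and with an available item, respectively, just before time $t$. The goods in $P^t\setminus A^t$ are \emph{sold out}.

\underline{\textbf{Buyers}} have types in a finite set $\calB$. Those of type $j$ arrive by a Poisson process of rate $\gamma_j>0$ and have value $v_{ij}\ge0$ for good $i$. A buyer arriving at time $t$ is sold one item of each good in some set $S\subseteq A^t$ with $S\in\calF$, and then leaves. This yields reward $\sum_{i\in S}v_{ij}$.

\underline{\textbf{The seller}} maximizes the \emph{average reward}, $\liminf_{T\to\infty}\frac1T\E[\text{reward by time }T]$. An \emph{online} algorithm knows the rates and values, but sees arrivals and ends of lifetimes only as they occur. The prophet sees them all in advance.

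\paragraph{Queuing theory background.}
By Poisson thinning, the number of items of good $i$ present at time $t$ is Poisson with mean $\int_0^t\lambda_ie^{-\mu_ir}\,dr$. Hence $P^t$ is distributed as $\calG(\vec w(t))$, where
\begin{equation}\label{eq:w}
w_i(t):=1-\exp\Big(-\int_0^t\lambda_ie^{-\mu_ir}\,dr\Big)\qquad\text{increases to}\qquad w_i:=1-e^{-\lambda_i/\mu_i}.
\end{equation}
We also use the finite-horizon form of ``Poisson arrivals see time averages.''

\begin{lem}[PASTA \cite{Wol82}]\label{lem:pasta}
Let $X^t$ be a finite-state process with left-continuous, piecewise constant paths. Suppose that for each $t$, the type-$j$ arrivals after $t$ are independent of $(X^s)_{s\le t}$. Then, for any real function $h$, the sum of $h(X^t)$ over the type-$j$ arrival times $t\le T$ has expectation $\gamma_j\int_0^T\E[h(X^t)]\,dt$.
\end{lem}

The lemma always applies to $P^t$, and it applies to $(P^t,A^t)$ when the algorithm is online.

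\subsection{Background on CRS}

The impossibility result needs the following known duality, which we prove for completeness. For weights $\vec y\ge\vec 0$, let
\[
g_{\vec y}(\vec z):=\E\Big[\max_{S\in\calF,\ S\subseteq\calG(\vec z)}\ \sum_{i\in S}y_i\Big].
\]
This is a polynomial in $\vec z$, and so is continuous.

\begin{lem}[\cite{CVZ14}]\label{lem:duality}
If no CRS is $\alpha$-balanced, then $g_{\vec y}(\vec z)<\alpha\,\vec y\cdot\vec z$ for some $\vec z\in\calP_\calF$ and $\vec y\ge\vec 0$.
\end{lem}
\begin{proof}
For $\vec z\in\calP_\calF$, the vectors $(\Pr[i\in\pi_{\vec z}(\calG(\vec z))])_{i\in\calG}$ achievable by some $\pi_{\vec z}$ form a polytope $K$, whose vertices come from deterministic maps. By assumption, for some $\vec z$ this polytope is disjoint from $\{\vec m:\vec m\ge\alpha\vec z\}$. Strict separation gives $\vec y$ with $\max_{\vec m\in K}\vec y\cdot\vec m<\inf_{\vec m\ge\alpha\vec z}\vec y\cdot\vec m$. The infimum is finite, so $\vec y\ge\vec 0$ and the infimum equals $\alpha\,\vec y\cdot\vec z$. The maximum equals $g_{\vec y}(\vec z)$.
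\end{proof}

\subsection{The (ex-ante) relaxation}\label{sec:lp}

As in \cite{PW24}, let $\LP$ be the maximum of $\sum_{i,j}v_{ij}x_{ij}$ subject to
\begin{equation}\label{eq:lp}
\sum_{j}x_{ij}\le\lambda_i,\qquad 0\le x_{ij}\le\gamma_jw_i,\qquad \frac{\vec x_j}{\gamma_j}\in\calP_\calF\qquad\quad\forall i\in\calG,\ j\in\calB,
\end{equation}
where $\vec x_j:=(x_{ij})_{i\in\calG}$. An online algorithm is \emph{ex-ante $\alpha$-competitive} if its average reward is at least $\alpha\cdot\LP$ on every instance.

Such an algorithm is also $\alpha$-competitive against the prophet. Indeed, fix $T$ and let $Tx_{ij}$ be the expected number of items of good $i$ that the prophet sells to type $j$ by time $T$. The first constraint holds because sold items must be supplied. The second holds by Lemma~\ref{lem:pasta} and \eqref{eq:w}, because sold items must be present. The third holds because $\vec x_j/\gamma_j$ is a weighted average of indicator vectors of the (possibly empty) bundles sold to type $j$. So the prophet's expected reward by time $T$ is at most $T\cdot\LP$.

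\section{Additive Stationary Prophet Inequalities from Prices}

In this section we prove Theorem~\ref{thm:main}, starting with its algorithmic part.

\subsection{The pricing algorithm}

Let $\vec x$ be an optimal solution to \eqref{eq:lp}. Define the price $p_i\ge0$ of good $i$ by the equation
\begin{equation}\label{eq:price}
\lambda_ip_i=\sum_jx_{ij}\,(v_{ij}-p_i)^+,
\end{equation}
where $a^+:=\max\{a,0\}$. A unique solution exists: as $p_i$ grows from $0$, the left side increases from $0$ to $\infty$, while the right side is continuous, nonnegative and nonincreasing. A buyer's \emph{utility} for a set $S$ is $\sum_{i\in S}(v_{ij}-p_i)$, where $j$ is the buyer's type.

\begin{algorithm}[h]
\caption{Static prices}\label{alg:prices}
\begin{algorithmic}[1]
\State Post the prices $p_i$ given by \eqref{eq:price}.
\ForAll{buyers, at their arrival time $t$}
\State Sell a set $S\subseteq A^t$, $S\in\calF$, of maximum utility for the buyer.
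\EndFor
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:alg}
If $\calF$ and $\calP_\calF$ have a $c$-balanced CRS, then Algorithm~\ref{alg:prices} is ex-ante $(c/2)$-competitive.
\end{thm}

We will show that the average reward is at least $c\sum_i\lambda_ip_i$. This suffices, since by \eqref{eq:lp} and \eqref{eq:price},
\begin{equation}\label{eq:half}
\LP\le\sum_{i,j}x_{ij}\,p_i+\sum_{i,j}x_{ij}\,(v_{ij}-p_i)^+\le2\sum_i\lambda_ip_i.
\end{equation}

\subsection{Paying for sold-out goods}

Let $N_i(T)$ be the number of items of good $i$ sold by time $T$. We first show that each sale leaves its good sold out for at most $w_i/\lambda_i$ time, in expectation.

\begin{lem}\label{lem:soldout}
For any online algorithm, good $i$ and time $T$,
\[
\int_0^T\Pr[i\in P^t\setminus A^t]\,dt\le\frac{w_i}{\lambda_i}\cdot\E[N_i(T)].
\]
\end{lem}
\begin{proof}
Consider only items of good $i$. \emph{Blame} a sale made at time $s$ for a time $t>s$ if the item sold is still present at $t$, but no item supplied after $s$ is present at $t$. Whenever the good is sold out, its youngest present item has been sold, and that sale is blamed.

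Condition on the history up to the $k$-th sale, made at time $s$. As the algorithm is online, the remaining lifetime of the sold item is exponential with rate $\mu_i$. Independently of it, the items supplied after $s$ form a fresh copy of the supply process. So this sale is blamed for time $s+r$ with probability
\[
e^{-\mu_ir}\,\big(1-w_i(r)\big)=\frac{w_i'(r)}{\lambda_i},
\]
where the equality follows by differentiating \eqref{eq:w}. Integrating over $r>0$, the sale is blamed for a total time of $w_i/\lambda_i$ in expectation. Only sales made by time $T$ can be blamed for times in $[0,T]$, and summing over $k$ gives the bound $\frac{w_i}{\lambda_i}\sum_k\Pr[N_i(T)\ge k]=\frac{w_i}{\lambda_i}\,\E[N_i(T)]$.
\end{proof}

Next, let $U_j^t$ be the utility that a type-$j$ buyer would obtain from Algorithm~\ref{alg:prices} by arriving at time $t$; this is a function of $A^t$. Below, $o(1)$ denotes a bounded term that vanishes as $t\to\infty$, with the instance fixed.

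\begin{lem}\label{lem:utility}
If a $c$-balanced CRS $\pi$ exists, then
\[
\sum_j\gamma_j\,\E[U_j^t]\ \ge\ \sum_i\lambda_ip_i\left(c-\frac{\Pr[i\in P^t\setminus A^t]}{w_i}\right)-o(1).
\]
\end{lem}
\begin{proof}
Fix $j$ and let $\vec z:=\vec x_j/\gamma_j\in\calP_\calF$. Form $R$ by keeping each good $i\in P^t$ independently with probability $z_i/w_i\le1$. By \eqref{eq:w}, the distribution of $R$ converges to that of $\calG(\vec z)$ as $t\to\infty$. Since $\pi_{\vec z}(R)\subseteq R$, a union bound gives
\begin{align*}
\Pr[i\in\pi_{\vec z}(R)\cap A^t]&\ge\Pr[i\in\pi_{\vec z}(R)]-\Pr[i\in R\setminus A^t]\\
&\ge c\,z_i-o(1)-\frac{z_i}{w_i}\cdot\Pr[i\in P^t\setminus A^t].
\end{align*}
As $\calF$ is downward-closed, the buyer could take the set $D:=\{i\in\pi_{\vec z}(R)\cap A^t: v_{ij}>p_i\}$. Therefore,
\[
\gamma_j\,\E[U_j^t]\ \ge\ \sum_ix_{ij}\,(v_{ij}-p_i)^+\left(c-\frac{\Pr[i\in P^t\setminus A^t]}{w_i}\right)-o(1).
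\]
Sum over $j$ and apply \eqref{eq:price}.
\end{proof}

The theorem follows by adding the revenue.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The total utility of the buyers arriving by time $T$ satisfies
\begin{align*}
\E[\text{utility}]&=\int_0^T\sum_j\gamma_j\,\E[U_j^t]\,dt&&\text{(Lemma~\ref{lem:pasta})}\\
&\ge cT\sum_i\lambda_ip_i-\sum_i\frac{\lambda_ip_i}{w_i}\int_0^T\Pr[i\in P^t\setminus A^t]\,dt-o(T)&&\text{(Lemma~\ref{lem:utility})}\\
&\ge cT\sum_i\lambda_ip_i-\sum_ip_i\,\E[N_i(T)]-o(T).&&\text{(Lemma~\ref{lem:soldout})}
\end{align*}
The reward is the utility plus the revenue $\sum_ip_iN_i(T)$. So the average reward is at least $c\sum_i\lambda_ip_i$, which is at least $\frac c2\cdot\LP$ by \eqref{eq:half}.
\end{proof}

\begin{rem}
Finding a set of maximum utility may be computationally hard. However, the proof only uses that each buyer does at least as well as with the set $D$ from Lemma~\ref{lem:utility}. The seller may therefore sell $D$ itself, which takes polynomial time whenever the LP and the CRS do, as in \cite{PW24}. The proof is also unchanged if each buyer type has its own constraint with a $c$-balanced CRS.
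\end{rem}

\subsection{The limit imposed by offline CRS}

It remains to prove the impossibility result. The idea is to choose the rates so that the present goods are distributed like a hard input for contention resolution.\footnote{The argument in \cite{PW24} is phrased for classes of constraints, and uses a hard point $\vec z$ with small coordinates. A single family, such as ``at most one of two goods,'' need not have such a point. The rates below work for any $\vec z$, and so cover each fixed family, and hence each class.}

\begin{thm}\label{thm:hard}
If $\calF$ and $\calP_\calF$ have no $\alpha$-balanced CRS, then on some instance every algorithm has average reward less than $\alpha\cdot\LP$.
\end{thm}
\begin{proof}
Take $\vec y$ and $\vec z$ from Lemma~\ref{lem:duality}. For $\delta\in(0,1)$, let $\vec x:=(1-\delta)\vec z$ and $w_i:=x_i+\delta/2\in(0,1)$. By continuity, we can fix $\delta$ small enough that $g_{\vec y}(\vec w)<\alpha\,\vec y\cdot\vec x$.

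The instance has one buyer type, with rate $1$ and values $\vec y$. Good $i$ has $\mu_i=1$ and $\lambda_i=-\ln(1-w_i)$, so that $w_i$ agrees with \eqref{eq:w}. We have $0\le x_i\le w_i\le\lambda_i$, and $\vec x\in\calP_\calF$ because $\vec 0,\vec z\in\calP_\calF$. Thus $\vec x$ satisfies \eqref{eq:lp}, and $\LP\ge\vec y\cdot\vec x$.

A buyer arriving at time $t$ can only be sold a feasible subset of $P^t$, which is distributed as $\calG(\vec w(t))$. By Lemma~\ref{lem:pasta}, any algorithm therefore has average reward at most
\[
\lim_{T\to\infty}\frac1T\int_0^Tg_{\vec y}(\vec w(t))\,dt=g_{\vec y}(\vec w)<\alpha\,\vec y\cdot\vec x\le\alpha\cdot\LP.\qedhere
\]
\end{proof}

Theorem~\ref{thm:alg}, together with Theorem~\ref{thm:hard} for $\alpha=c+\eps$, proves Theorem~\ref{thm:main}.

\section{Conclusion and Open Questions}

The link between stationary prophet inequalities and offline contention resolution follows from a revenue-and-utility argument and one charging lemma. Two questions are natural.

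\paragraph{The factor of two.}
For a single good, $c=1$ and the ratio $1/2$ is optimal \cite{KSSW22}. When $c$ is small, our union bound charges for sold-out goods that the CRS would usually have rejected anyway. Can static prices beat $c/2$ for every family with $c<1$?

\paragraph{Beyond additive values.}
Patel and Wajc also give guarantees for submodular values, which are separate from Theorem~\ref{thm:main} and which we have not reproved. Can those guarantees be obtained by static prices too?

\end{document}
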